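\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Exact asymptotics of Gromov--Witten invariants]{Exact asymptotics of the genus zero Gromov--Witten invariants of the blown up plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the growth of the genus zero Gromov--Witten invariants of the plane blown up at an arbitrary number $k$ of points. For every homology class $D$, either $\GW_{nD}=0$ for all $n\ge2$, or $\GW_{nD}$ has a complete asymptotic expansion with leading term $K_0\,n^{\lambda n}e^{\nu n}n^{-4-(k-r)/2}$. Here $\lambda=D\cdot c_1$, and $r$ is the number of exceptional classes orthogonal to $D$. We also give an asymptotic formula which is locally uniform in the direction of the class. It remains valid when the number of point constraints is small compared with the degree, or is zero.
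\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the growth of the number of rational curves on a rational surface as the homology class tends to infinity. Let $\PP^2_k$ be the plane blown up at $k$ very general points, $L$ the pull-back of a line, $E_1,\dots,E_k$ the exceptional divisors, and $c=c_1(\PP^2_k)$. For $\gamma\in H_2(\PP^2_k;\Z)$, let $\GW_\gamma$ be the genus zero Gromov--Witten invariant with $c\cdot\gamma-1$ point constraints; it is zero if $c\cdot\gamma\le0$. If $c\cdot\gamma\ge2$, this is the number of rational curves of class $\gamma$ through $c\cdot\gamma-1$ general points. If $c\cdot\gamma=1$, it counts rigid rational curves, possibly with multiplicities \cite{GP}.

For the plane itself, Di Francesco and Itzykson \cite{DI} found that $\GW_{nL}/(3n-1)!$ behaves like an exponential times $n^{-7/2}$. The proof was completed by Zinger and by Tian and Wei, see \cite{Zi,TW}, and it gives an expansion to all orders. Guo, Tian and Xu \cite{GTX} have recently extended this to plane curves of any genus. For the blow-ups, Itenberg, Kharlamov and Shustin established the relation
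\begin{equation}\label{iks}
\log\GW_{nD}=\lambda\,n\log n+O(n),\qquad\lambda=c\cdot D,
\end{equation}
first for toric Del Pezzo surfaces \cite{IKS1}, and then for any $k$, provided that $\GW_D\ne0$ and either $\lambda>2$, or $\lambda=2$ and $D^2>0$ \cite[Theorem 1]{IKS2}. Complete expansions along rays are expected in general \cite[Section 1]{TW}. The case of the blown up plane is raised in \cite[Section 2.1]{Zi}, and that of Del Pezzo surfaces again in \cite{GTX}.

We obtain such an expansion for all $k$ and all $D$. The classes of $(-1)$-curves are called \emph{exceptional}. Denote by $\cP$ the cone of real classes $D$ with $D^2>0$ and $D\cdot L>0$.

\begin{theorem}\label{t1}
Let $k\ge1$, $D\in H_2(\PP^2_k;\Z)$ and $\lambda=c\cdot D$. Suppose that
\begin{equation}\label{hyp}
D\in\cP,\qquad\lambda>0,\qquad D\cdot E\ge0\ \text{ for every exceptional class }E,
\end{equation}
and let $r$ be the number of exceptional classes orthogonal to $D$. Then there are real numbers $\nu$ and $K_0>0,K_1,K_2,\dots$ such that, for every $l\ge1$,
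$$
\GW_{nD}=n^{\lambda n}\,e^{\nu n}\,n^{-4-\frac{k-r}2}\Bigl(K_0+\frac{K_1}n+\dots+\frac{K_{l-1}}{n^{l-1}}+O(n^{-l})\Bigr).
$$
If \eqref{hyp} fails, then $\GW_{nD}=0$ for all $n\ge2$.
\end{theorem}

Thus the term $O(n)$ in \eqref{iks} equals $\nu n-\bigl(4+\frac{k-r}2\bigr)\log n+\log K_0+O(1/n)$. No invariant is assumed to be non-zero. For instance, every ample class with $\lambda>0$ satisfies \eqref{hyp}, with $r=0$.

The second theorem lets the direction of the class vary. Put $\|D\|=\sqrt{D^2}$ and consider the open cone
$$
\cA=\{D\in\cP:\ D\cdot E>0\text{ for every exceptional class }E\}.
$$

\begin{theorem}\label{t2}
There are continuous functions $\mu$ and $K>0$ on $\{D\in\cA:c\cdot D\ge0\}$, homogeneous of degrees $1$ and $0$ and real analytic where $c\cdot D>0$, such that
\begin{equation}\label{unif}
\GW_\gamma=K(\gamma)\,e^{\mu(\gamma)}\,\|\gamma\|^{\,c\cdot\gamma-4-\frac k2}\,(1+o(1))
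\end{equation}
as $\gamma\to\infty$ through integral classes with $c\cdot\gamma\ge1$ and with $\gamma/\|\gamma\|$ in any fixed compact subset of $\cA$.
\end{theorem}

The functions $\mu$ and $K$ are expressed through the Gromov--Witten potential in \eqref{constants} below. For $k\ge10$, the cone $\cA$ contains classes orthogonal to $c$. Near them the number of point constraints may grow arbitrarily slowly, or stay constant.

\begin{corollary}\label{c1}
Let $D\in\cA$ and $B$ be integral classes with $c\cdot D=0$ and $c\cdot B\ge1$. Then $\mu(D)>0$ and, for some $K'>0$,
$$
\GW_{nD+B}\sim K'\,e^{\mu(D)n}\,n^{\,c\cdot B-4-\frac k2}.
$$
\end{corollary}

For example, take $k=10$, $D=L+3c$ and $B=E_1$. The count of rigid rational plane curves of degree $10n$, with nine given points of multiplicity $3n$ and one of multiplicity $3n-1$, is then equivalent to $K'e^{\mu(D)n}n^{-8}$.

The proof consists in showing that the potential has a square root singularity along the boundary of its domain of convergence. For the plane, the associativity equation is an ordinary differential equation. Positivity of its leading coefficient bounds the second derivatives \cite{DI}, and a change of the independent variable removes the singularity \cite{TW}. Lemmas \ref{bounded} and \ref{fold} are counterparts of these two steps. The ordinary differential equation that we use is the flow along one of Dubrovin's canonical coordinates \cite{Du}. It requires one eigenvalue of the quantum multiplication by the Euler field to stay simple at the singularity. We deduce this from the Hodge index theorem, with no positivity assumption on $c$ (Lemma \ref{simple}).

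\section{The potential and its domain of convergence}

From now on, $X$ is either $\PP^2_k$ with $k\ge1$ or the quadric $\PP^1\times\PP^1$. For the quadric, $\cA=\cP$ is the ample cone. Put $H=H_2(X;\R)=H^2(X;\R)$, $\rho=\dim H$ and $c=c_1(X)$. Let $H_\Z\subset H$ be the integral lattice, and fix a Euclidean norm $|\cdot|$ on $H$. We write $m_\gamma=c\cdot\gamma-1$ and $S=\{\gamma:\GW_\gamma\ne0\}$. Let $\Lambda\in S\cap\cP$ be the class $L$, or the diagonal of the quadric. The letter $C$ stands for various positive constants.

We use the following known facts.

\begin{itemize}
\item[(F1)] The $\GW_\gamma$ are non-negative integers, equal to $1$ for exceptional classes, and every $\gamma\in S$ is the class of an irreducible rational curve \cite[Section 4]{GP}. By adjunction, each $\gamma\in S$ is therefore exceptional or lies in $\overline\cP$. Moreover, $\gamma\cdot\gamma'\ge0$ for $\gamma,\gamma'\in S$, unless $\gamma=\gamma'$ is exceptional.
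\item[(F2)] The invariants are preserved by deformations, by pull-back under a blow-up, and by the group $W$ generated by the permutations of the $E_i$ and, for $k\ge3$, the Cremona transformation \cite[Sections 3 and 5]{GP}.
\item[(F3)] One has $\GW_\gamma\le C^{|\gamma|}m_\gamma!$ for all $\gamma\in S$. If $\gamma$ is an ample class on the quadric, or a $W$-image of $L+j(L-E_1)$ with $j\in\Z_{\ge0}$, then $\GW_{n\gamma}\ge C_\gamma^{-n}m_{n\gamma}!$ for large $n$. See \cite[Section 2.4]{IKS1}: Theorem 4, the proof of Lemma 5, and the remarks after it. We call the latter classes $\gamma$ \emph{test classes}.
\end{itemize}

By (F1), the directions of large elements of $S$ accumulate only in $\overline\cP$. Hence, for $x$ in a compact subset of $\cP$,
\begin{equation}\label{size}
\gamma\cdot x\ge|\gamma|/C\qquad\text{for all $\gamma\in S$ outside a fixed finite set.}
\end{equation}
In particular $\cA$ is open, and on compact subsets of $\cA$ the inequality holds for all $\gamma\in S$.

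The potential is the series
$$
\Phi(t,s)=\sum_{\gamma\in S}q_\gamma,\qquad q_\gamma=\GW_\gamma\,e^{\gamma\cdot t}\frac{s^{m_\gamma}}{m_\gamma!},\qquad (t,s)\in H_\C\times\C .
$$
Let $\cD$ be the interior of its set of absolute convergence. For $s\ge0$, put $\Omega_s=\{t\in H:(t,s)\in\cD\}$. These sets are open and convex, they decrease with $s$, and they are non-empty by (F3). We have
\begin{equation}\label{homog}
s\Phi(t,s)=\Phi(t+c\log s,1),\qquad \Omega_s=\Omega_1-c\log s\quad(s>0),
\end{equation}
and $\overline\Omega_s-\cP\subset\Omega_s$ by \eqref{size}. Every point has arbitrarily small neighborhoods whose intersection with $\cD$ is connected: take balls in the coordinates $(t,\log s)$ or, if $s=0$, products of a ball and a disc. For $\beta\in\cP$, the second derivative $\Phi_{\beta\beta}=\sum q_\gamma(\gamma\cdot\beta)^2$ has non-negative coefficients and the same domain $\cD$. By Pringsheim's theorem, it does not extend holomorphically to any point $(t,s)$ with $t\in\partial\Omega_s$.

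\begin{lemma}\label{cone}
{\rm(i)} If $x\in H$ is non-negative on all test classes, then $x\cdot D\ge0$ for every $D\in\cA$ with $c\cdot D\ge0$.

{\rm(ii)} If $s>0$, $D\in\cA$ and $c\cdot D>0$, then the function $D\cdot t$ attains its maximum on $\overline\Omega_s$.
\end{lemma}

\begin{proof}
(i) For the quadric and for $k=1$, the cone $\cA$ lies in the closed cone spanned by the test classes. Let $k\ge2$. The classes $x$ in question form a closed convex cone containing $\cP$, so we may assume that $x=dL-\sum x_iE_i$ is integral. The hypothesis is $W$-invariant and gives $d\ge0$ and $d\ge x_i$. Apply to $x$ and $D$ an element of $W$ which makes $d$ minimal and $x_1\ge x_2\ge\cdots$. If $k\ge3$, then $d\ge x_1+x_2+x_3$, and we put $z=\max(x_3,0)$. If $k=2$, we put $z=0$. All the coefficients in
$$
x=zc+(d-3z)(L-E_1-E_2)+\sum_{i\le2}(d-2z-x_i)E_i+\sum_{i\ge3}(z-x_i)E_i
$$
are non-negative, so $x\cdot D\ge0$.

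(ii) Otherwise $\overline\Omega_s$ contains a ray $t-\R_{\ge0}x$ with $x\ne0$ and $x\cdot D\le0$. By (F3), each test class is bounded above on $\Omega_s$, so (i) applies to $x$. Thus $x$ is non-negative on a neighborhood of $D$, which forces $x\cdot D>0$, a contradiction.
\end{proof}

Write the elements of $H^*(X;\C)$ as $v=(a,\beta,\eps)=a\one+\beta+\eps\,\pt$, with the pairing $(v,v')=a\eps'+a'\eps+\beta\cdot\beta'$. We differentiate $\Phi$ along $v$ by the operator $\partial_\beta+\eps\partial_s$, and we denote by $\nabla$ the gradient in $t$ with respect to the intersection form. At each point of $\cD$, the formula
$$
(x*y,z)=(x\cup y,z)+\Phi_{xyz}
$$
defines a commutative associative product with unit $\one$ \cite{KM,GP}. For $A,B\in H$, the equality $(A*A,B*B)=(A*B,A*B)$ reads
\begin{equation}\label{wdvv}
\nabla\Phi_{AA}\cdot\nabla\Phi_{BB}+A^2\Phi_{BBs}+B^2\Phi_{AAs}=(\nabla\Phi_{AB})^2+2(A\cdot B)\Phi_{ABs}.
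\end{equation}
We collect the second derivatives of $\Phi$ in a self-adjoint operator $G$ on $H_\C$, a vector $b$ and a number $g$:
$$
Gx=\sum q_\gamma(\gamma\cdot x)\gamma,\qquad b=\nabla\Phi_s,\qquad g=\Phi_{ss}.
$$
We also write $G(x,y)=x\cdot Gy$. Let $U$ be the operator of multiplication by the Euler element $\cE=(0,c,-s)$. Since $\partial_c-s\partial_s$ multiplies $\partial_s^j\Phi$ by $j+1$,
\begin{equation}\label{U}
U(a,\beta,\eps)=\bigl(2b\cdot\beta+3g\eps,\ \ ac+G\beta+2\eps b,\ \ c\cdot\beta-sa\bigr).
\end{equation}
Suppose that $v=(a,\beta,\eps)$ is an eigenvector for a simple eigenvalue of $U$, with $(v,v)=1$. Then $v*x$ is proportional to $v$ for every $x$. Pairing with $\one$, we get
\begin{equation}\label{ideal}
\eps\ne0,\qquad v*x=\eps^{-1}(v,x)\,v .
\end{equation}

By a \emph{jet} we mean an arbitrary tuple $J=(t,s,G,b,g)$ with $G$ self-adjoint. We put $\pi(J)=(t,s)$. Formula \eqref{U} associates a self-adjoint operator $U$ with every jet. The jets of $\Phi$ form a graph $\Gamma$ over $\cD$, and \eqref{ideal} is asserted only on $\Gamma$. By (F1), the real points of $\Gamma$ with $s>0$ satisfy
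\begin{equation}\label{pos}
G(x,x)>0\ \text{ for }x\in H\setminus\{0\},\qquad b\in\overline\cP\setminus\{0\},\qquad g>0 .
\end{equation}
Call a real jet \emph{critical} if $s\ge0$, the conditions \eqref{pos} hold, and $U$ has a real eigenvector $v=(a,\beta,0)$ with $\beta\in\cP$ and $\beta^2=1$. If $u$ is the eigenvalue, this means that
\begin{equation}\label{crit}
2b\cdot\beta=ua,\qquad ac+G\beta=u\beta,\qquad c\cdot\beta=sa .
\end{equation}
In particular, $u=sa^2+G(\beta,\beta)>0$ and $a>0$.

\begin{lemma}\label{simple}
For a critical jet, the eigenvalue $u$ is simple. Moreover, any real vector $v'=(a',\beta',0)$ with $(U-u)v'\in\R\one$ is proportional to $v$.
\end{lemma}

\begin{proof}
Since $(v,v)=1$, the space $v^\perp$ is an invariant complement to $v$. So, if $u$ is multiple, it has a second real eigenvector. Let $v'=(a',\beta',\eps')$ be a real eigenvector for $u$, or a vector as in the second statement. Subtracting a multiple of $v$, assume that $\beta'\cdot\beta=0$. We have to show that $v'=0$.

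In both cases $c\cdot\beta'=sa'+u\eps'$, and
\begin{equation}\label{quad}
0=((U-u)v',v')=\bigl[sa'^2+G(\beta',\beta')\bigr]+\bigl[4\eps'\,b\cdot\beta'-u\beta'^2\bigr]+3g\eps'^2 .
\end{equation}
Pairing the middle equation of \eqref{crit} with $\beta'$ gives $saa'+G(\beta,\beta')=-ua\eps'$. Since $sa^2+G(\beta,\beta)=u$, the Cauchy--Schwarz inequality shows that the first bracket is at least $ua^2\eps'^2$.

Write $b=\frac12ua\beta+b'$ with $b'\cdot\beta=0$. As $b^2\ge0$, we have $b'^2\ge-u^2a^2/4$. The intersection form is negative definite on $\beta^\perp$, so the second bracket equals
$$
-u\Bigl(\beta'-\frac{2\eps'}ub'\Bigr)^2+\frac{4\eps'^2}ub'^2\ \ge\ -ua^2\eps'^2 .
$$
Hence $3g\eps'^2\le0$, and $\eps'=0$. Now \eqref{quad} gives $\beta'=0$. The middle component of $(U-u)v'$ is then $a'c$, so $a'=0$.
\end{proof}

Consider a real jet with $s>0$ satisfying \eqref{pos}, and put $Mx=Gx+(c\cdot x)c/s$. The form $x\cdot Mx$ is positive definite. Hence $M$ is diagonalizable, with one simple positive eigenvalue $u=\min_{x^2=1}x\cdot Mx$ and $\rho-1$ negative eigenvalues. Let $\beta\in\cP$, $\beta^2=1$, be the eigenvector for $u$, and put
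$$
a=c\cdot\beta/s,\qquad h=ua-2b\cdot\beta .
$$
The jet is critical if and only if $h=0$.

\begin{lemma}\label{bounded}
For fixed $s>0$, the sum $\sum q_\gamma|\gamma|^2$ is bounded on bounded subsets of $\Omega_s$.
\end{lemma}

\begin{proof}
We first show that $h>0$ on $\Omega_s$. By Lemma \ref{simple} and \eqref{ideal}, the continuous function $h$ has no zeros there, so it suffices to find one point where it is positive. For $\PP^2_k$, take $t=-R(L+\sum E_i)$ with $R\to\infty$. By (F3), $b\to0$ and $G(x,x)=e^R\sum(E_i\cdot x)^2+o(|x|^2)$. Since $u\le L\cdot ML$ stays bounded, $\beta\to L$. Thus $a\to3/s$, while $u\ge sa^2$, and $h>0$ for large $R$. For the quadric, take $t=-Rc$. Then $\beta=c/\sqrt8$ and $b\to0$, and the conclusion is the same.

Pairing $M\beta=u\beta$ with $c$, we rewrite $h>0$ as
\begin{equation}\label{hpos}
\sum q_\gamma\,(c\cdot\gamma-2)(\gamma\cdot\beta)<c^2\,(c\cdot\beta)/s .
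\end{equation}

Next we compare neighboring terms of $\Phi$. Take the coefficient of $e^{\gamma'\cdot t}$ in \eqref{wdvv}, with $A\cdot\gamma'=0$ and $B\cdot\gamma'=1$. After symmetrization, it gives
$$
-2A^2\,\frac{m_{\gamma'}}s\,q_{\gamma'}=\sum_{\gamma_1+\gamma_2=\gamma'}q_{\gamma_1}q_{\gamma_2}(\gamma_1\cdot\gamma_2)(A\cdot\gamma_1)^2 .
$$
No summand is negative, by (F1) and because $A\cdot\gamma_1=0$ if $\gamma_1=\gamma_2$. For large $\gamma\in S$, choose $\gamma'=\gamma+\Lambda$ and $A=\gamma'^2\Lambda-(\gamma'\cdot\Lambda)\gamma'$, and keep only the summand with $\gamma_1=\Lambda$. We obtain
\begin{equation}\label{ratio}
\frac{q_{\gamma+\Lambda}}{q_\gamma}\ \ge\ s\,q_\Lambda\,\frac{(\gamma\cdot\Lambda)\bigl((\gamma\cdot\Lambda)^2-\gamma^2\Lambda^2\bigr)}{2\,m_{\gamma+\Lambda}\,(\gamma+\Lambda)^2}.
\end{equation}

Suppose now that $Z_j=\sum q_\gamma|\gamma|^2\to\infty$ along a bounded sequence $t_j\in\Omega_s$. Let $\sigma_j$ be the probability measure in which each $\gamma\in S$ contributes the mass $q_\gamma|\gamma|^2/Z_j$ at $\gamma/|\gamma|$. Passing to a subsequence, assume that $\sigma_j\to\sigma$ weakly and $\beta/|\beta|\to\beta_\infty\in\overline\cP$. Each $q_\gamma$ stays bounded, so $\sigma$ is supported on the compact set $\Sigma=\{\xi\in\overline\cP:|\xi|=1,\ c\cdot\xi\ge0\}$.

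Let $\Sigma_0\subset\Sigma$ be given by $(c\cdot\xi)\,\xi^2=0$. No element of $\Sigma_0$ is proportional to $\Lambda$. Hence the right-hand side of \eqref{ratio} tends to infinity, uniformly in $j$, as $|\gamma|\to\infty$ and $\gamma/|\gamma|$ approaches $\Sigma_0$. For every $R$ there is thus an open neighborhood $O$ of $\Sigma_0$ such that $q_{\gamma+\Lambda}|\gamma+\Lambda|^2\ge R\,q_\gamma|\gamma|^2$ for all but finitely many $\gamma\in S$ with direction in $O$. Summing gives $\sigma(O)\le1/R$. Therefore $\sigma(\Sigma_0)=0$.

Finally, divide \eqref{hpos} by $Z_j|\beta|$ and pass to the limit:
$$
\int(c\cdot\xi)(\xi\cdot\beta_\infty)\,d\sigma(\xi)\le0 .
$$
This is impossible, since the integrand is positive on $\Sigma\setminus\Sigma_0$.
\end{proof}

\section{Singularities of the potential}

Let $T=T(J)$ be either a fixed real polynomial in $U$ or, near a real jet with a simple real eigenvalue, the corresponding spectral projector of $U$. Put $V=T\one=(V_0,V_2,V_4)$. Define a holomorphic vector field $Y_T$ on the space of jets by
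$$
\dot t=V_2,\qquad\dot s=V_4,\qquad \dot\Phi_{xy}=(Tx-V\cup x,\,y)\quad(x,y\in H\oplus\R\,\pt),
$$
where $\Phi_{xy}$ stands for the corresponding entry of $(G,b,g)$. On $\Gamma$, the operator $T$ is the multiplication by $V$. Hence $Y_T$ is tangent to $\Gamma$. We use its flow to continue $\Gamma$ across the boundary of $\cD$.

Call a real jet $J^*$ over $(t^*,s^*)$ \emph{accessible} if it is the limit of real points $J_j\in\Gamma$ with $s_j>0$, and there is a Lipschitz map $\ell$ from a neighborhood of $s^*$ in $\R$ to $H$ such that the set
$$
O_\ell=\{(t,s):\ \ell(s)-t\in\cP\}
$$
lies in $\cD$ and contains all $\pi(J_j)$.

Let $s^*>0$ and $t^*\in\partial\Omega_{s^*}$. By Lemma \ref{bounded}, the series for $G,b,g$ converge at $(t^*,s^*)$. The resulting \emph{boundary jet} satisfies \eqref{pos}. It is accessible: take $\ell(s)=t^*-c\log(s/s^*)$ and $\pi(J_j)=(t^*-\omega/j,s^*)$ with $\omega\in\cA$.

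\begin{lemma}\label{flow}
Let $J^*$ be accessible and let $Y=Y_T$ be defined near $J^*$. Suppose that $d\pi(Y)=\psi\,\Xi$, where the function $\psi$ and the vector $\Xi$ are real analytic and $\Xi(J^*)=(\beta,0)$ with $\beta\in\cP$. Suppose also that $\psi$ has no real zeros on $\Gamma$ near $J^*$ and does not vanish identically on the trajectory of $J^*$.

Then there is a germ $\widetilde\Gamma$ at $J^*$ of a complex submanifold which is invariant under conjugation, is tangent to $Y$, and coincides with $\Gamma$ near $J_j$ for infinitely many $j$.
\end{lemma}

\begin{proof}
Passing to a subsequence, assume that the $\psi(J_j)$ have the same sign. Follow the flow for a small fixed time $\tau_0$ of the opposite sign. As long as the trajectory of $J_j$ stays over $\cD$, it stays in $\Gamma$, and $\psi$ keeps its sign. Since $\ell$ is Lipschitz and $\Xi$ is close to $(\beta,0)$, the increments of $\ell(s)-t$ then lie in the cone over a small closed ball in $\cP$ centered at $\beta$. So the trajectory does not leave $\pi^{-1}(O_\ell)$, and it remains in $\Gamma$ up to the time $\tau_0$.

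In the limit, $\psi$ does not change sign on the trajectory of $J^*$ between the times $0$ and $\tau_0$, and it is not identically zero there. Hence the total increment of $\ell(s)-t$ lies in $\cP$, and the endpoint lies over $O_\ell\subset\cD$. Being a limit of points of $\Gamma$, this endpoint belongs to $\Gamma$. Take for $\widetilde\Gamma$ the image of the germ of $\Gamma$ at the endpoint under the flow for the time $-\tau_0$.
\end{proof}

\begin{lemma}\label{critical}
Every boundary jet is critical.
\end{lemma}

\begin{proof}
Suppose that $h\ne0$ at a boundary jet $J^*$. Let $Z$ be the real span of $\one,U\one,U^2\one,\dots$ The space $Z^\perp$ is $U$-invariant and orthogonal to $\one$ and $\cE$. So it consists of vectors $(c\cdot\xi/s,\xi,0)$, and $U$ acts on their components $\xi$ as $M$. These components form an $M$-invariant subspace of $H$. It does not contain $\beta$, since otherwise $(a,\beta,0)$ would be an eigenvector of $U$. Hence it lies in $\beta^\perp$, and therefore $(0,\beta,0)\in Z$.

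Choose a real polynomial $T$ in $U$ with $T\one=(0,\beta,0)$ at $J^*$, and apply Lemma \ref{flow} with $\psi=1$. For $\omega\in\cA$, the component
$$
\dot G(\omega,\omega)=\sum q_\gamma\,(\gamma\cdot V_2+V_4m_\gamma/s)\,(\gamma\cdot\omega)^2
$$
of $Y_T$ is bounded at the points $J_j$. By \eqref{size}, so is $\sum q_\gamma|\gamma|^3$, and so are all third derivatives of $\Phi$. Thus $d\pi$ is an isomorphism on the tangent space of $\widetilde\Gamma$ at $J^*$. The second derivatives of $\Phi$ then extend holomorphically to $\pi(J^*)$, contrary to Pringsheim's theorem.
\end{proof}

By Lemma \ref{simple}, near a critical jet the eigenvalue $u$ and the eigenvector $v=(a,\beta,\eps)$, normalized by $(v,v)=1$, extend to holomorphic functions of $J$. From now on, $u,a,\beta,\eps$ denote these functions.

\begin{lemma}\label{fold}
Let $J^*$ be an accessible critical jet over $p^*=(t^*,s^*)$. Assume that $\eps(J_j)=o(s_j)$, which is automatic if $s^*>0$. Then there is a holomorphic function $f$ near $p^*$, real at real points, with $f(p^*)=0$ and $df(p^*)=\beta\cdot dt+a\,ds$, which has the following properties.

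{\rm(i)} For $s\ge0$ close to $s^*$, the set $\Omega_s$ is given near $t^*$ by $f<0$. On $\cD$ near $p^*$, each second derivative of $\Phi$ has the form $F_0+F_1\sqrt{-f}$, with $F_0,F_1$ holomorphic at $p^*$. For $\Phi_{\beta\beta}$, where $\beta=\beta(J^*)$, one has $F_1(p^*)=-\sqrt{2/\kappa}$, with
\begin{equation}\label{kappa}
\kappa=-a\lim_{z\to u}\bigl(\one,(z-U)^{-1}\one\bigr)>0 .
\end{equation}

{\rm(ii)} On the hypersurface $f=0$, with the values of $G,b,g$ given by {\rm(i)}, one has $\eps=0$ and
\begin{equation}\label{gauss}
\beta\cdot dt+a\,ds=0,\qquad a\,w\cdot dt=(c\cdot w)\,da+w\cdot(G-u)\,d\beta\quad\text{for }w\in\beta^\perp\subset H_\C .
\end{equation}

{\rm(iii)} At $p^*$, for every $w\in\beta^\perp\subset H$,
\begin{equation}\label{fatou}
\sum q_\gamma(\gamma\cdot\beta)(\gamma\cdot w)^2\le-a\,w^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $Px=(v,x)v$ be the spectral projector. The field $Y=Y_P$ is
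$$
\dot t=\eps\beta,\quad\dot s=\eps^2,\quad\dot Gx=(\beta\cdot x)\beta-a\eps x,\quad\dot b=a\beta,\quad\dot g=a^2 .
$$
At $J^*$, formula \eqref{U} gives $\dot Uv=v+a\one$. Hence $\dot u=1$ and $(u-U)\dot v=a\one$. It follows that $\dot\eps=(\one,\dot v)=-\kappa$, where $\kappa$ is the limit expression in \eqref{kappa}. If $\kappa$ were zero, $\dot v$ would be proportional to $v$ by Lemma \ref{simple}, which is impossible as $a>0$. In view of \eqref{ideal}, Lemma \ref{flow} now applies with $\psi=\eps$ and $\Xi=(\beta,\eps)$, and gives a germ $\widetilde\Gamma$.

We claim that $d\pi$ has corank one on $\widetilde\Gamma$ at $J^*$. At the points $J_j$, \eqref{ideal} gives $(v*w,w)=0$ for $w\in\beta^\perp\subset H$, that is,
\begin{equation}\label{moment}
\sum q_\gamma\,(\gamma\cdot\beta+\eps m_\gamma/s)\,(\gamma\cdot w)^2=-a\,w^2 .
\end{equation}
Since $\eps/s\to0$, the middle factor is at least $|\gamma|/C$ outside a fixed finite set of classes. Fatou's lemma gives (iii). We also see that the derivatives $\Phi_{ww'w''}$ stay bounded at the points $J_j$, for bounded $w,w',w''\in\beta^\perp$.

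At $J^*$ we have $P\one=0$, and the last components of $U\one$ and $U^2\one$ are $-s^*$ and $c^2$. They are not both zero, because $s^*=0$ implies $c\cdot\beta=0$ and so $c^2<0$. Therefore, at $J^*$ and near it, $v^\perp$ is spanned by $\beta^\perp$ and the vectors $(1-P)U^i\one$, $i=0,1,2$. On $\Gamma$, the latter vectors act by the bounded operators $(1-P)U^i$. As $v*v^\perp=0$, we conclude that the operators $x*$, for bounded $x\in v^\perp$, stay bounded at the points $J_j$. So the corresponding tangent vectors to $\Gamma$ stay bounded. In the limit, the image of $d\pi$ at $J^*$ contains the hyperplane $\beta\cdot dt+a\,ds=0$. Since $d\pi(Y)=0$ at $J^*$, the image is this hyperplane, and the kernel is spanned by $Y$.

The hypersurface $\widetilde\Gamma_0=\{\eps=0\}\subset\widetilde\Gamma$ is smooth and transverse to $Y$. Thus $\pi$ maps it isomorphically onto a smooth hypersurface $f=0$, with $f$ normalized as stated. Use on $\widetilde\Gamma$ the coordinates $(J,\tau)$, where $J\in\widetilde\Gamma_0$ and $\tau$ is the time of the flow. Then $\pi(J,\tau)-\pi(J)$ is divisible by $\tau^2$, and the quotient equals $-\frac\kappa2(\beta,0)$ at $J^*$. Hence $-f\circ\pi$ is $\tau^2$ times a unit whose value at $J^*$ is $\kappa/2$. In other words, $\widetilde\Gamma$ is the double cover obtained by adjoining $\sqrt{-f}$.

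It follows that the second derivatives of $\Phi$ have the form $F_0+F_1\sqrt{-f}$ near the points $\pi(J_j)$. For $\Phi_{\beta\beta}$ we have $F_1(p^*)^2=2/\kappa$, since $\dot G(\beta,\beta)=1$. By connectedness, $(\Phi_{\beta\beta}-F_0)/F_1$ is a holomorphic square root of $-f$ on the whole of $\cD$ near $p^*$, and all these formulas hold there. As $df\ne0$, the function $f$ has no zeros in $\cD$. The real part of $\cD$ near $p^*$ is connected and contains $(t^*-\delta\beta,s^*)$ for small $\delta>0$, so $f<0$ on it. We choose the signs so that the root is positive there. By Pringsheim's theorem, $\partial\Omega_s$ does not meet $\{f<0\}$, which gives the description of $\Omega_s$. Finally, $\Phi_{\beta\beta}(t^*-\delta\beta,s^*)$ is real and, up to finitely many smooth terms, decreasing in $\delta$. Hence $F_1(p^*)<0$ and $\kappa>0$. This proves (i).

Put $dp=(0,dt,ds)$. For any vectors $x,y$ depending holomorphically on $J$, the one-form $(x*y,dp)$ on $\Gamma$ is a linear combination of $dt,ds,dG,db,dg$ with holomorphic coefficients. So it extends holomorphically to $\widetilde\Gamma$. By \eqref{ideal}, we have $(v,dp)=\eps\,(v*v,dp)$ and $(v*w,dp)=0$ for $w\in\beta^\perp$. On $\widetilde\Gamma_0$ these identities become
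$$
\beta\cdot dt+a\,ds=0,\qquad a\,w\cdot dt+(dG)(\beta,w)=0 .
$$
Differentiating $ac+G\beta=u\beta$ along $\widetilde\Gamma_0$ and pairing with $w$, we get \eqref{gauss}.
\end{proof}

Thus, for $s>0$, the boundary $\partial\Omega_s$ is an analytic hypersurface with outer unit normal $\beta$. Near any of its points $t^*$, it is parametrized by
$$
t^*+y-\bigl(\tfrac12\II(y)+O(|y|^3)\bigr)\beta,\qquad y\in\beta^\perp,
$$
where $\II(dt)=d\beta\cdot dt$. For fixed $s$ we have $da=c\cdot d\beta/s$, and \eqref{gauss} becomes $a\,dt=(M-u)\,d\beta$. So $\II$ is positive definite. With respect to the Euclidean form $-y^2$ on $\beta^\perp$,
\begin{equation}\label{detII}
\det\II=a^{\rho-1}/\chi_M'(u),\qquad\text{where }\chi_M(z)=\det(z-M).
\end{equation}
Put $\chi(z)=\det(z-U)$. Cramer's rule applied to \eqref{U} gives $(\one,(z-U)^{-1}\one)=-s\chi_M(z)/\chi(z)$. Here the sign is fixed by the behavior $-s/z^2$ at infinity. Hence
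\begin{equation}\label{kappa2}
\kappa=a\,s\,\chi_M'(u)/\chi'(u).
\end{equation}

Let $D\in\cA$, $D^2=1$ and $\lambda=c\cdot D>0$. By Lemma \ref{cone}(ii) and the positivity of $\II$, the function $D\cdot t$ attains its maximum on $\overline\Omega_\lambda$ at a unique point $t(D)$, which depends analytically on $D$. The boundary jet over $(t(D),\lambda)$ has the eigenvector $v=(1,D,0)$. Using this jet, we define
\begin{equation}\label{constants}
\mu(D)=-\lambda-D\cdot t(D),\qquad K(D)=(2\pi)^{-(\rho-1)/2}\sqrt{\chi'(u)},
\end{equation}
and we extend $\mu$ and $K$ by homogeneity.

It remains to exclude other singular points with the same real part. We use Zerner's method of continuation across a non-characteristic boundary \cite{Ze}; see \cite{Ts} for nonlinear equations.

\begin{lemma}\label{torus}
Let $D$ and $\lambda$ be as above, and let $y_0\in H\setminus2\pi H_\Z$. Then $\Phi$ extends holomorphically to the point $(t(D)+iy_0,\lambda)$.
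\end{lemma}

\begin{proof}
By \eqref{homog}, we may fix $s=\lambda$. The classes $L,E_1,\dots,E_k$, or the two rulings of the quadric, generate $H_\Z$, belong to $S$, and are not proportional to $D$. So there are $\gamma\in S$ and $w\in D^\perp$, with $w^2=-1$, such that $e^{i\gamma\cdot y_0}\ne1$ and $\gamma\cdot w\ne0$. By \eqref{fatou}, the series
$$
\zeta=\sum q_\gamma(t(D),\lambda)\,(\gamma\cdot D)(\gamma\cdot w)^2e^{i\gamma\cdot y_0}
$$
converges absolutely, and $\re\zeta<1$.

Write $t=t(D)+iy_0+xD+y$ with $x\in\C$ and $y\in D^\perp\otimes\C$. Take $A=D$ and $B=w$ in \eqref{wdvv}, and substitute $\lambda\Phi_s=\partial_c\Phi-\Phi$. We obtain
\begin{equation}\label{pde}
(\Phi_{xww}-1)\,\Phi_{xxx}=Q,
\end{equation}
where $Q$ is a polynomial of degree at most two, with constant coefficients, in the derivatives $\partial_x^j\partial_y^I\Phi$ with $j\le2$ and $j+|I|\le3$.

Fix a small $\eta>0$ and let $\delta\to0^+$. For $x=-\delta$ and $|y|\le2\eta\sqrt\delta$, we have $f(\re t,\lambda)\le-\delta/2$. Lemma \ref{fold} then gives $|\Phi_{xxx}(t)|\le\Phi_{DDD}(\re t)=O(\delta^{-1/2})$. Apply Cauchy's inequalities in $y$, and then integrate in $x$ from a fixed negative value. For $x=-\delta$ and $|y|\le\eta\sqrt\delta$, we find
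$$
\Phi_{xxy},\ \Phi_{xyyy}=O(|\log\delta|),\qquad\Phi_{xxyy}=O(\delta^{-1/2}),\qquad\Phi_{xxyyy}=O(\delta^{-1}),
$$
where each index $y$ stands for any direction in $D^\perp$. All other derivatives $\partial_x^j\partial_y^I\Phi$ with $j\le2$ and $|I|\le3$ are bounded there. Also, $\Phi_{xww}\to\zeta$ at $(x,y)=(-\delta,0)$.

Let $\Phi^\delta$ be the Taylor polynomial of $\Phi$ of degree two in $x$ at $x=-\delta$. On the set $|x+\delta|\le\delta^{3/4}$, $|y|\le\eta\sqrt\delta$, the above estimates show that its derivatives of order at most three are $O(|\log\delta|)$, and that $\Phi^\delta_{xww}=\zeta+o(1)$. Put
$$
\Phi=\Phi^\delta+\delta^{9/4}(\log\delta)^2\,\Psi(\tilde x,\tilde y),\qquad\tilde x=\frac{x+\delta}{\delta^{3/4}},\quad\tilde y=\frac y{\eta\sqrt\delta}.
$$
Then $\Phi_{xxx}=(\log\delta)^2\,\partial_{\tilde x}^3\Psi$. The derivatives of $\Psi$ enter all the other derivatives in \eqref{pde} with coefficients $O(\delta^{1/4}(\log\delta)^2)$. Since $\zeta\ne1$, equation \eqref{pde} takes the form
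$$
\partial_{\tilde x}^3\Psi=F_\delta\bigl(\tilde x,\tilde y,(\partial_{\tilde x}^j\partial_{\tilde y}^I\Psi)_{j\le2,\ j+|I|\le3}\bigr),
$$
where $F_\delta$ is holomorphic on a fixed polydisc around the origin and bounded independently of $\delta$. The Cauchy data of $\Psi$ on $\tilde x=0$ vanish. By the Cauchy--Kovalevskaya theorem, $\Psi$ extends to a polydisc whose radius depends only on the fixed polydisc and the bound, and so not on $\delta$. The point $x=y=0$ has $\tilde x=\delta^{1/4}$ and $\tilde y=0$. It lies in this polydisc for small $\delta$.
\end{proof}

\section{Directions orthogonal to the canonical class}

This section is not used in the proof of Theorem \ref{t1}. Let $D\in\cA$, $D^2=1$ and $c\cdot D=0$. Then $c^2<0$, so $X=\PP^2_k$ with $k\ge10$.

A \emph{root} is a $W$-image of $E_1-E_2$. The simple roots $L-E_1-E_2-E_3$ and $E_i-E_{i+1}$ form a basis of $c^\perp\cap H_\Z$ with connected Dynkin diagram. This lattice is generated by the roots which are not orthogonal to $D$. Indeed, let $\alpha_0$ be a simple root orthogonal to $D$, and let $\alpha_0,\dots,\alpha_j$ be a shortest path in the diagram with $\alpha_j\cdot D\ne0$. Then $\alpha_0$ is the difference of the roots $\alpha_0+\dots+\alpha_j$ and $\alpha_1+\dots+\alpha_j$.

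We use the Abramovich--Bertram--Vakil formula. For every root $\alpha$ there are integers $\GW^\alpha_\delta\ge0$, $\delta\in H_\Z$, vanishing unless $\delta\cdot\alpha\ge0$, such that
\begin{equation}\label{av}
\GW_\gamma=\sum_{i\ge0}\binom{\gamma\cdot\alpha+2i}i\GW^\alpha_{\gamma-i\alpha}\qquad(c\cdot\gamma\ge1).
\end{equation}
Here $\GW^\alpha_\delta$ counts irreducible rational curves through $m_\delta$ points, for an almost complex structure which is generic among those making a given symplectic sphere of class $\alpha$ holomorphic. By (F2) it suffices to consider $\alpha=E_1-E_2$, where the sphere is obtained by making two of the points infinitely near. The formula is due to \cite{AB} for the second Hirzebruch surface and to \cite{V} for weak Del Pezzo surfaces. The general case is given by the symplectic sum formula \cite{IP}; see \cite[Section 1]{BP1} and \cite{BP2}.

\begin{lemma}\label{limit}
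Let $D'$ range over a small neighborhood of $D$ in $\{D'^2=1\}$, subject to $\lambda'=c\cdot D'>0$. Then $t(D')$ is a Lipschitz function of $D'$, so it has a limit $t(D)$. As $D'\to D$, the boundary jets over $(t(D'),\lambda')$ converge to a critical jet over $(t(D),0)$, with $v=(1,D,0)$, to which Lemma {\rm\ref{fold}} applies.
\end{lemma}

\begin{proof}
All quantities are evaluated at $(t,s)=(t(D'),\lambda')$, and the constants do not depend on $D'$. Put $x_\gamma=\gamma\cdot D'$, so that $x_\gamma\ge|\gamma|/C$ on $S$. Fix a root $\alpha$ with $\alpha\cdot D\ne0$.

\emph{The number $\alpha\cdot t$ is bounded.} For an exceptional class $E$, take $w=E-x_ED'$ in \eqref{fatou}. Since $E\cdot w=w^2=-1-x_E^2$, we get $e^{E\cdot t}x_E\le1$, so $E\cdot t\le C$. Thus $Cc-t$ is non-negative on all exceptional classes. The test classes are sums of exceptional ones, so Lemma \ref{cone}(i) gives $(D'\pm\eta\alpha)\cdot t\le C\lambda'$ for a small fixed $\eta>0$. On the other hand, $D'\cdot t\ge D'\cdot t_1\ge-C$ for a fixed $t_1\in\Omega_1\subset\Omega_{\lambda'}$. The claim follows.

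\emph{The quantities $u,G,b$ are bounded.} By \eqref{av}, the measure $(q_\gamma)$ on $S$ is a positive combination of the laws of the random classes $\gamma=\delta+i\alpha$. Here $i$ is binomial with parameters $j=\delta\cdot\alpha$ and $p=e^{\alpha\cdot t}/(1+e^{\alpha\cdot t})$. For each such law, $x_\gamma$ is a positive affine function of $i\in[0,j]$. If $j\ge1$, it is a positive combination of $i$ and $j-i$. Weighting the binomial law by $i$ or by $j-i$ gives, up to a shift, the binomial law with parameters $j-1$ and $p$.

Take $w=\alpha-(\alpha\cdot D')D'$, so that $|\alpha\cdot w|\ge2$. The formula for the binomial variance now yields
$$
\mathbb E\bigl[x_\gamma(\gamma\cdot w)^2\bigr]\ge4p(1-p)(j-1)\,\mathbb E[x_\gamma].
$$
We have $j\ge|\gamma\cdot\alpha|$ and $p(1-p)\ge1/C$. Hence \eqref{fatou} implies $\sum q_\gamma x_\gamma|\gamma\cdot\alpha|\le C+\sum q_\gamma x_\gamma$. Since $|\alpha\cdot D'|\,x_\gamma\le|\gamma\cdot\alpha|+1+(\gamma\cdot w)^2$, a second use of \eqref{fatou} gives
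$$
\sum q_\gamma x_\gamma^2\le C\Bigl(1+\sum q_\gamma x_\gamma\Bigr).
$$
By \eqref{crit}, $\sum q_\gamma x_\gamma^2=u-\lambda'$ and $\sum q_\gamma x_\gamma=\frac12u\lambda'-c^2$. As $u$ is finite and $\lambda'$ is small, $u$ is bounded. Then $G$ is bounded. So is $b$, because $b\in\overline\cP$ and $2b\cdot D'=u$.

\emph{The number $g$ is bounded.} On the ray $t-\tau D'$, $\tau>0$, all terms of $\Phi$ decrease, so $G$ and $b$ remain bounded. There the equality $(\cE*\cE,D'*\pt)=(UD',U\pt)$ reads
$$
c^2\,\Phi_{D'ss}+(Gc-2sb)\cdot\nabla\Phi_{D's}=3g\lambda'+2G(D',b).
$$
The right-hand side is non-negative by (F1). Since $c^2<0$, we get $\Phi_{D'ss}\le C\,\Phi_{D'D's}$. Integration along the ray gives $g\le C\,b\cdot D'$.

Now \eqref{gauss}, with $a=1$ and $\beta=D'$, shows that the differential of $t(D')$ is bounded. So $t(D')$ is Lipschitz on a half-ball around $D$. Choose a smooth path $D_s$ with $D_0=D$, $D_s^2=1$ and $c\cdot D_s=s$, and put $\ell(s)=t(D_{|s|})$. Then $O_\ell\subset\cD$; for $s=0$ this follows from the continuity of $\ell$ and the inclusions $\Omega_s\subset\Omega_0$.

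Along a sequence $s_j\to0^+$, the boundary jets over $(\ell(s_j),s_j)$ converge to a jet $J^*$ with the eigenvector $(1,D,0)$. It satisfies \eqref{pos}: for $G$, $b$ and $g$, consider the contributions of the exceptional classes, of $L-E_1$ and of $L$, respectively. Thus $J^*$ is critical. The function $\eps$ vanishes at these boundary jets for large $j$. We can therefore choose points $J_j\in\Gamma$ over $O_\ell$ so close to them that $J_j\to J^*$ and $\eps(J_j)=o(s_j)$. Hence Lemma \ref{fold} applies to $J^*$. Its part (i) shows that the boundary jets converge to $J^*$ whenever $D'\to D$.
\end{proof}

In particular, formulas \eqref{constants} define continuous functions $\mu$ and $K$ on $\{D\in\cA:c\cdot D\ge0\}$. Moreover $K>0$, since $u$ is a simple eigenvalue.

\begin{lemma}\label{torus0}
The form $\II$ of $\partial\Omega_0$ at $t(D)$ is positive on $D^\perp\setminus\R c$. If $y_0\in H$ does not lie in $\R c+2\pi H_\Z$, then $\Phi$ extends holomorphically to the point $(t(D)+iy_0,0)$.
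\end{lemma}

\begin{proof}
By convexity, $\II$ is positive semidefinite. So $\II(dt)=0$ implies $d\beta=0$. Then, by \eqref{gauss}, the vector $dt-c\,da\in D^\perp$ is orthogonal to $D^\perp$. Hence $dt\in\R c$.

Since $c$ is primitive, the character $e^{i\gamma\cdot y_0}$ is non-trivial on $c^\perp\cap H_\Z$. Choose a root $\alpha$ with $\alpha\cdot D\ne0$ and $e^{i\alpha\cdot y_0}\ne1$. By \eqref{av}, on $\cD$ we have
\begin{equation}\label{regroup}
\Phi=\sum_\delta\GW^\alpha_\delta\,e^{\delta\cdot t}\,(1+e^{\alpha\cdot t})^{\delta\cdot\alpha}\,\frac{s^{m_\delta}}{m_\delta!}.
\end{equation}
For small real $\tau$ of the appropriate sign, $t(D)+\tau\alpha\in\Omega_0$. If $\tau$ is small enough, then also
$$
|1+e^{\alpha\cdot t}|<e^\tau+e^{\alpha\cdot\re t-\tau}
$$
at $t=t(D)+iy_0$, and hence nearby. For such $t$, the terms of \eqref{regroup} at $(t,s)$ are dominated by its terms at $(\re t+\tau\alpha,|s|)$. The latter point lies in $\cD$ for small $|s|$. So \eqref{regroup} converges normally near $(t(D)+iy_0,0)$.
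\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2} and Corollary \ref{c1}}

We pass from the singularity to the coefficients by singularity analysis \cite{FO} in one variable and by Laplace's method in the others, as in \cite{BR}.

\begin{proof}[Proof of Theorem \ref{t2}]
We include the quadric, reading $k$ as $\rho-1$ in \eqref{unif}. By compactness and the continuity of $K$, it suffices to consider a sequence of classes $\gamma$ such that $N=\|\gamma\|\to\infty$ and $D'=\gamma/N\to D\in\cA$. Put
$$
\lambda=c\cdot D,\qquad\lambda'=c\cdot D',\qquad t'=t(D'),\qquad m=m_\gamma,\qquad d=\gamma\cdot\Lambda ,
$$
so that $N\lambda'=m+1$. Let $f$, $\kappa$ and $\II$ refer to the point $(t(D),\lambda)$.

If $\lambda>0$, let $H'$ be the real span of $E_1,\dots,E_k$, or of one ruling of the quadric. If $\lambda=0$, let $H'$ be the span of $E_1,\dots,E_{k-1}$. Put $\mathbb T=H'/2\pi(H'\cap H_\Z)$. For $y\in\mathbb T$ and $s$ near $\lambda$, the function $\Phi_{DD}(t'+x\Lambda+iy,s)$ is a power series in $e^x$. Denote by $I(y,s)$ its coefficient of degree $d$.

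By Lemma \ref{torus} or Lemma \ref{torus0}, the only singular point of $\Phi_{DD}$ on the compact torus $\{(t(D)+i\xi\Lambda+iy,\lambda):\xi\in\R/2\pi\Z,\ y\in\mathbb T\}$ is the real one. Hence, for $y$ outside any fixed neighborhood of $0$, and $(t',s)$ close enough to $(t(D),\lambda)$, the coefficient $I(y,s)$ is exponentially small in $d$, uniformly.

For small $y$, define $\varphi(y,s)$ by $f(t'-\varphi\Lambda+y,s)=0$. By Lemma \ref{fold}, our function of $x$ extends to a fixed half-plane $\re x<\eta$, $\eta>0$, slit horizontally to the right of the square root branch points $-\varphi(iy,s)+2\pi i\Z$. Integrating around the slit, we get the expansion
\begin{equation}\label{darboux}
I(y,s)\sim e^{d\,\varphi(iy,s)}\,d^{-3/2}\bigl(A_0+A_1d^{-1}+A_2d^{-2}+\cdots\bigr).
\end{equation}
It is uniform in $(y,t',s)$ near $(0,t(D),\lambda)$, and the $A_l$ are analytic functions of these variables. At the central point, $A_0=\sqrt{(D\cdot\Lambda)/(2\pi\kappa)}$.

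By \eqref{gauss}, the tangent space to $f=0$ at $(t',\lambda')$ is $D'\cdot dt+ds=0$. Therefore
\begin{equation}\label{phase}
d\,\varphi(y,s)=\gamma\cdot y+N(s-\lambda')+N\,R(y,s-\lambda'),
\end{equation}
where $R$ vanishes to second order at the origin. The quadratic part of $R(y,0)$ is real. As $D'\to D$, it tends to $\frac12\II(\bar y)$, where $\bar y$ is the projection of $y$ to $D^\perp$ along $\Lambda$. This form is positive definite on $H'$. For $\lambda=0$ this follows from Lemma \ref{torus0}, because $\bar y\cdot E_k=0$ and $c\cdot E_k=1$.

\smallskip
\emph{The case $\lambda>0$.} The number $(\gamma\cdot D)^2q_\gamma(t',\lambda')$ is the mean value of $e^{-i\gamma\cdot y}I(y,\lambda')$ over $\mathbb T$. Since $H_\Z$ is unimodular, the projection of $H'\cap H_\Z$ has covolume $1/(D\cdot\Lambda)$ in $D^\perp$. Also $d\sim N(D\cdot\Lambda)$ and $\gamma\cdot D\sim N$. Laplace's method, together with \eqref{detII} and \eqref{kappa2}, gives
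$$
q_\gamma(t',\lambda')\sim\frac{N^{-7/2}}{\sqrt{2\pi\kappa}}\cdot\frac{(2\pi N)^{-(\rho-1)/2}}{\sqrt{\det\II}}=\frac{K(D)}{\sqrt{2\pi\lambda}}\,N^{-3-\rho/2}.
$$
Now $\GW_\gamma=q_\gamma(t',\lambda')\,e^{-\gamma\cdot t'}m!\,\lambda'^{-m}$. Stirling's formula gives $m!\,\lambda'^{-m}\sim\sqrt{2\pi N\lambda}\,N^me^{-c\cdot\gamma}$, and \eqref{unif} follows.

If $D'=D$ along the sequence, then $R$ and the $A_l$ do not depend on $\gamma$. In this case \eqref{darboux}, Laplace's method and Stirling's series replace the factor $1+o(1)$ in \eqref{unif} by a complete expansion in powers of $1/N$. Half-integral powers do not occur, since the odd Gaussian moments vanish.

\smallskip
\emph{The case $\lambda=0$.} A class is determined by its intersections with $L,E_1,\dots,E_{k-1}$ and $c$. Hence $(\gamma\cdot D)^2q_\gamma(t',\lambda')$ is the mean value of $e^{-i\gamma\cdot y-im\theta}I(y,\lambda'e^{i\theta})$ over $y\in\mathbb T$ and $\theta\in[-\pi,\pi]$. For small $y$, by \eqref{darboux} and \eqref{phase}, this function equals $d^{-3/2}$ times
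$$
\Bigl[(A_0+O(1/N))\,e^{NR(iy,\,\lambda'(e^{i\theta}-1))}\Bigr]\exp\bigl((m+1)(e^{i\theta}-1)-im\theta\bigr).
$$
Put $y=\tilde y/\sqrt N$ and $\theta=\tilde\theta/\sqrt{m+1}$. Then $N|\lambda'(e^{i\theta}-1)|^2\le\lambda'\tilde\theta^2$, and $\lambda'\to0$. So the whole expression is bounded by $C\exp(-(|\tilde y|^2+\tilde\theta^2)/C)$, and the bracket converges pointwise to a positive Gaussian function of $\tilde y$ alone. By dominated convergence, replacing the bracket by its limit changes the mean value by $o(N^{-(k-1)/2}(m+1)^{-1/2})$.

The mean value of the last exponential over $\theta$ is $e^{-m-1}(m+1)^m/m!$. This is comparable to $(m+1)^{-1/2}$ for all $m\ge0$. Therefore
$$
q_\gamma(t',\lambda')\sim\widetilde K\,N^{-7/2-(k-1)/2}\,\frac{e^{-m-1}(m+1)^m}{m!},
$$
where $\widetilde K>0$ depends only on $D$. Since $\lambda'=(m+1)/N$, this is \eqref{unif} with $\widetilde K$ in place of $K(D)$.

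To identify $\widetilde K$, take integral classes with positive intersection with $c$ whose directions tend to $D$. Apply the result to sufficiently large multiples of them. The case $\lambda>0$ and the continuity of $K$ give $\widetilde K=K(D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Suppose that $\GW_{nD}\ne0$ for some $n\ge2$. Then $\lambda>0$, and $n^2D^2\ge n\lambda-2\ge0$ by (F1) and adjunction. If $D^2=0$, then $\lambda=1$, which contradicts $D^2\equiv\lambda\pmod2$. Thus $D^2>0$, and (F1) gives the remaining conditions in \eqref{hyp}.

Conversely, assume \eqref{hyp}. The intersection form is negative definite on $D^\perp$, so the $(-1)$-curves orthogonal to $D$ are pairwise disjoint. Contract them. We obtain a smooth rational surface with second Betti number $\rho=k+1-r$, and $D$ is the pull-back of a class $\overline D$ on it. This surface is deformation equivalent to $X=\PP^2_{k-r}$ or to $X=\PP^1\times\PP^1$. By (F2), $\GW_{nD}=\GW_{n\overline D}(X)$.

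If $X=\PP^2$, we use \cite[Theorem 1.1]{TW}, also proved in \cite{Zi}. It states that $\GW_{dL}/(3d-1)!$ equals $e^{-dx_0}d^{-7/2}$, for some real $x_0$, times a complete expansion in $1/d$ with positive constant term. The result follows by Stirling's series.

Otherwise $\rho\ge2$. By (F1) and (F2), the exceptional classes of $X$ pull back to exceptional classes different from the contracted ones. Hence $\overline D$ lies in the cone $\cA$ of $X$. It remains to apply the complete expansion obtained above in the case $\lambda>0$ to $\gamma=n\overline D$. It gives the statement with $\nu=\mu(\overline D)+\lambda\log\|D\|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
For $\gamma\in\cA$ with $c\cdot\gamma>0$, formula \eqref{constants} and the first equation of \eqref{gauss} give
$$
\nabla\mu(\gamma)=-t(\gamma/\|\gamma\|)-\frac{c\cdot\gamma}{\gamma^2}\,\gamma .
$$
By Lemma \ref{limit}, this gradient extends continuously to $D$. Thus
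$$
\mu(nD+B)=n\mu(D)-B\cdot t(D/\|D\|)+o(1),
$$
and the asymptotic formula follows from \eqref{unif}. For $B=E_1$, it says that a sequence of integers is equivalent to $K'e^{\mu(D)n}n^{-3-k/2}$ with $K'>0$. This is possible only if $\mu(D)>0$.
\end{proof}

\section{Curves of positive genus}

Let $\GW_{g,\gamma}$ be the genus $g$ invariant of $\PP^2_k$ with $c\cdot\gamma+g-1$ point constraints. For the plane, the results of \cite{TW,GTX} show that $\GW_{g,nL}/\GW_{nL}$ is equivalent to a positive multiple of $n^{7g/2}$. By Lemma \ref{fold}, the genus zero potential of every $\PP^2_k$ has a singularity of the same type as that of the plane. This suggests the following extension of the Di Francesco--Itzykson conjecture to all $k$.

\begin{conjecture}
If $D$ satisfies \eqref{hyp}, then, for every $g\ge1$, the ratio $n^{-7g/2}\,\GW_{g,nD}/\GW_{nD}$ tends to a finite positive limit.
\end{conjecture}

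The arguments above do not prove this. They control a single eigenvalue of $U$, whereas the Givental--Teleman reconstruction used in \cite{GTX} involves all of them.

\end{document}
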